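\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Gaps between critical zeros]{Moments of the gaps between zeros of the zeta function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that the proportion of gaps between zeros of $\zeta(s)$ on the critical line which exceed $\lambda$ times the mean spacing is $O(\lambda^{-3})$. Consequently the mean square of these gaps, and every moment of order less than three, has the size predicted by the Riemann Hypothesis.
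\end{abstract}

\maketitle

\section{Introduction}

Much is known about how many zeros of the Riemann zeta function lie on the critical line, and much less about how evenly they are spread along it. These zeros correspond to the real zeros of Hardy's function
\[Z(t)=e^{i\theta(t)}\zeta(\tfrac12+it),\qquad \theta(t)=\Im\log\Gamma(\tfrac14+\tfrac{it}{2})-\tfrac t2\log\pi ,\]
which is real for real $t$. Let $t_1<t_2<\cdots$ be the positive zeros of $Z$. Hardy and Littlewood \cite{HL} found $\gg T$ of them below $T$, and Selberg \cite{selberg} obtained the true order $T\log T$ by introducing a mollifier. The constant has been raised many times since Levinson \cite{levinson}; see \cite{lamzouri} for recent results. A lower bound for the proportion of critical zeros, however, leaves room for long stretches of the line that contain none.

The natural measure of such stretches is given by the moments of the gaps. For each fixed $\mu\geq0$ one expects
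\begin{equation}\label{moments}
\sum_{t_n\leq T}(t_{n+1}-t_n)^\mu\asymp_\mu T(\log T)^{1-\mu}.
\end{equation}
Fujii \cite{fujii1,fujii2} proved the corresponding estimate for the ordinates of all the zeros, on the line or not, so that (\ref{moments}) follows from the Riemann Hypothesis. Ivi\'c \cite{ivic} studied the sum in (\ref{moments}) and evaluated it asymptotically under the Riemann and GUE hypotheses. Without hypothesis the problem is to bound
\[R(V,T)=\#\{n:\ t_n\leq T,\ t_{n+1}-t_n\geq V\},\]
and the closest earlier work is that of Ivi\'c and Jutila \cite{IJ}, who proved the uniform estimates
\begin{equation}\label{IJ_bounds}
R(V,T)\ll TV^{-2}\log T,\qquad R(V,T)\ll TV^{-3}\log^5T.
\end{equation}

The mean square $\mu=2$ is the first case beyond these methods. With the trivial bound $R(V,T)\ll T/V$, the estimates (\ref{IJ_bounds}) give $O(T\log T\log\log T)$ for the sum of the squares, in place of $O(T/\log T)$. Selberg's method does not lose logarithms, but it rests on a second moment. It therefore gives decay like $V^{-2}$ at best, and stops short of $\mu=2$. To our knowledge (\ref{moments}) has not been proved for any $\mu\geq2$.

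We remove seven powers of $\log T$ from the second estimate in (\ref{IJ_bounds}), for every $V$.

\begin{mainthm}\label{main}
Uniformly in $T\geq2$ and $V>0$,
\[R(V,T)\ll \frac{T\log T}{(V\log T)^3}.\]
The same holds if the $t_n$ are taken to be only the zeros of odd order.
\end{mainthm}

\begin{cor}\label{moment_cor}
The estimate (\ref{moments}) holds for $0\leq\mu<3$, both for all zeros of $Z$ and for those of odd order. In particular,
\[\sum_{t_n\leq T}(t_{n+1}-t_n)^2\asymp\frac{T}{\log T}.\]
\end{cor}

\noindent Thus the mean distance from a point of $[0,T]$ to the nearest zero of $Z$ has order $1/\log T$. The power of $\log T$ in Theorem \ref{main} cannot be lowered, as one sees by taking $V$ to be a small multiple of $1/\log T$. We do not prove (\ref{moments}) for $\mu\geq3$; at $\mu=3$ the theorem misses it by a factor $\log T$. Its truth for all $\mu$ would imply $t_{n+1}-t_n\ll t_n^\epsilon$, which is far beyond what is known.

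Theorem \ref{main} depends on a fourth moment estimate for the slowly oscillating part of the mollified Hardy function. Fix an even smooth $g:\bR\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Write $\zeta(s)^{-1/2}=\sum d_{-1/2}(n)n^{-s}$. For a small constant $\delta>0$ put $z=T^{\delta^2}$ and
\begin{equation}\label{mollifier}
M(t)=\sum_{n\leq z}\frac{\beta(n)}{n^{1/2+it}},\qquad \beta(n)=d_{-1/2}(n)\,g\Bigl(\frac{\log n}{\log z}\Bigr).
\end{equation}
Then $|M(t)|^2=\sum_r w(r)r^{-it}$, where $r$ runs over the positive rationals and $w(r)=\sum_{a/b=r}\beta(a)\beta(b)(ab)^{-1/2}$. Set $N_t=\sqrt{t/2\pi}$.

\begin{thm}\label{fourth}
Let $\delta$ be sufficiently small, $T$ large, and $1/\log T\leq H\leq T^{1/5}$. Let $U$ be a real, even, smooth function supported in $|y|\leq\omega=\min(\log z,z/H)$, and suppose that
\begin{equation}\label{U_bounds}
U^{(j)}(y)\ll_{j,A}H^j(1+H|y|)^{-A}\qquad(j,A\geq0).
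\end{equation}
Then the sum
\[D(t)=\sum_r\sum_{n\geq1}\frac{w(r)}{n^{1/2}}(nr)^{-it}\,U\Bigl(\log\frac{nr}{N_t}\Bigr)\]
satisfies
\[\int_T^{2T}|D(t)|^4\,dt\ll\frac{T}{(H\log T)^2}.\]
\end{thm}

\noindent Up to a rotation, $D(t)$ is essentially an average of $Z|M|^2$ over an interval of length $H$ about $t$. The theorem is therefore a twisted fourth moment with shifts as large as $T^{1/5}$. For shifts of size $1/\log T$ such moments were evaluated by Hughes and Young \cite{HY} and by Bettin, Bui, Li and Radziwi{\l\l} \cite{BBLR}, and Curran \cite{curran} has considered mesoscopic shifts. We give a direct argument. The main terms, both on and off the diagonal, are written as averages of a random Euler product and are then bounded by H\"older's inequality. This loses no logarithm, and is insensitive to the size of the shifts.

\section{Outline of proof}\label{outline}

Like Hardy and Littlewood and Selberg, we detect sign changes by comparing the integral of $Z$ with that of $|Z|$. The use of a fourth moment in this comparison goes back to \cite{IJ}. Fix an even smooth $K\geq0$, supported in $[-1,1]$ with integral $1$, and put $K_H(u)=H^{-1}K(u/H)$.

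\begin{lem}\label{detector}
If $Z$ does not change sign in $[t-H,t+H]$, then
\begin{align*}
&\Bigl|\int Z(t+u)|M(t+u)|^2K_H(u)\,du\Bigr|\\
&\qquad+\Bigl|\int\bigl(\zeta(\tfrac12+it+iu)M(t+u)^2-1\bigr)K_H(u)\,du\Bigr|\geq1 .
\end{align*}
\end{lem}

\begin{proof}
The first term equals $\int|\zeta M^2|K_H$, which is at least $|\int\zeta M^2K_H|$.
\end{proof}

We will show that both terms are rarely large, and so obtain the following.

\begin{prp}\label{measure}
Let $\cE(H,T)$ be the set of $t\in[T,2T]$ such that $Z$ does not change sign in $[t-H,t+H]$. For $T\geq T_0$ and all $H>0$,
\[\operatorname{meas}\cE(H,T)\ll T(H\log T)^{-2}.\]
\end{prp}

To deduce Theorem \ref{main}, for either sequence of zeros, we may assume that $T$ is large. The gaps with $t_n\leq2T_0$ are bounded in number and in length, so they satisfy the stated bound. Any other gap counted by $R(V,T)$ ends before $2T$, by Lemma \ref{karatsuba} below. Its middle third has length at least $V/3$ and lies in the union of the sets $\cE(V/3,2^{-j}T)$ with $j\geq 0$ and $2^{-j}T\geq T_0$. This union has measure $\ll T(V\log T)^{-2}$, and the theorem follows.

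The upper bound in Corollary \ref{moment_cor} follows by summing over dyadic $V\geq1/\log T$, since there are $O(T\log T)$ gaps in all. For the lower bound, the gaps longer than $C/\log T$ have total length $O(T/C^2)$, and those shorter than $1/(C\log T)$ have total length $O(T/C)$. For a large constant $C$ there are therefore $\gg T\log T$ gaps between these two lengths.

It remains to prove Theorem \ref{fourth} and Proposition \ref{measure}. After some preparation we prove the theorem for $H\leq T^\delta$ in Section \ref{short}, where the off-diagonal terms require Weil's bound. For $H>T^\delta$, in Section \ref{long}, a linear change of variables allows them to be treated by Poisson summation alone. The proposition is deduced in Section \ref{removing}.

Throughout, $T$ is large, $e(x)=e^{2\pi ix}$, and
\[L=\log T,\qquad N=T^{1/2},\qquad Y=T^\delta,\qquad z=Y^\delta.\]
Implied constants may depend on $\delta$, but the exponents in $Y^{O(1)}$ and $z^{O(1)}$ do not. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for all $A$. We fix a smooth $\Phi:\bR\to[0,1]$, supported in $[\frac12,3]$ and equal to $1$ on $[\frac34,\frac52]$.

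\section{Some lemmas}

We begin with two results from the literature.

\begin{lem}[Karatsuba \cite{karatsuba}]\label{karatsuba}
For all large $t$, the interval $(t,t+t^{5/32}\log^2t)$ contains a zero of $Z$ of odd order.
\end{lem}

\begin{lem}[Balasubramanian, Conrey and Heath-Brown \cite{BCH}]\label{bch}
Let $a_n$ be real numbers supported on $n\leq T^{1/4}$, with $|a_n|\leq d(n)$. Then
\begin{align*}
&\int_0^T\Bigl|\zeta(\tfrac12+it)\sum_n\frac{a_n}{n^{1/2+it}}\Bigr|^2dt\\
&\qquad=T\sum_{h,k}\frac{a_ha_k(h,k)}{hk}\Bigl(\log\frac{T(h,k)^2}{2\pi hk}+2\gamma-1\Bigr)+o(T).
\end{align*}
\end{lem}

Define
\[\zeta_z(s)=\zeta(s)\prod_{p\leq z}(1-p^{-s}),\qquad\varrho=\prod_{p\leq z}\Bigl(1-\frac1p\Bigr)\asymp\frac1L.\]
Thus $\varrho$ is the residue of $\zeta_z$ at $1$. Since $\sum_{p\leq z}(\log p)/p\ll L$, we have
\begin{equation}\label{mertens}
\prod_{p\leq z}|1-p^{-1-s}|\ll L^{-1}\qquad(|s|\leq2/L).
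\end{equation}

\begin{lem}\label{sifted}
If $\Re s=\pm1/L$ then $\zeta_z(1+s)\ll1+|s|/Y$.
\end{lem}

\begin{proof}
For $\Re s=1/L$ we have $|\zeta_z(1+s)|\leq\zeta_z(1+1/L)\ll1$ by (\ref{mertens}). For small $\delta$, the points $1+s$ with $|\Re s|\leq1/L$ and $|\Im s|\leq Y^2$ lie in the classical zero-free region, and there $\zeta'/\zeta(1+s)+1/s\ll L$ (\cite{MV}, Theorem 6.7). Hence $s\zeta_z(1+s)$ has logarithmic derivative $O(L)$ in this rectangle. Integrating horizontally carries the bound over to $\Re s=-1/L$. For $|\Im s|>Y^2$ we use $\zeta_z(1+s)\ll L|s|^{1/4}\ll|s|/Y$.
\end{proof}

\subsection{A determinant equation}

The next lemma is a form of the quadratic divisor problem; compare \cite{HB} and \cite{DFI}. We include a proof because we need a general smooth weight. We write $S(a,b;c)$ for the Kloosterman sum, and use Weil's bound $S(a,b;c)\ll(a,b,c)^{1/2}c^{1/2+\epsilon}$ (\cite{IK}, Corollary 11.12).

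\begin{lem}\label{determinant}
Let $1\leq Q\leq N$, and let $h,k,\Delta$ be integers with $1\leq h,k,|\Delta|\leq Q$. Let $F$ be smooth and supported in $[N/Q,NQ]^4$, with partial derivatives of order $j$ bounded by $O_j((Q/N)^j)$ for all $j\geq0$. Then
\[\sum_{hn_1n_2-kn_3n_4=\Delta}F(n_1,n_2,n_3,n_4)=\fS(\Delta)\int J(x)\,dx+O(N^{3/2+\epsilon}Q^{O(1)}),\]
where
\begin{align*}
\fS(\Delta)&=\sum_{c\geq1}\frac{(h,c)(k,c)}{c^2}S(0,\Delta;c),\\
J(x)&=\frac1{kx}\iint F\Bigl(x_1,x_2,\frac{hx_1x_2-\Delta}{kx},x\Bigr)dx_1dx_2 .
\end{align*}
\end{lem}

\begin{proof}
Fix $n_4$, put $q=kn_4$, and eliminate $n_3$. This leaves the condition $hn_1n_2\equiv\Delta\pmod q$ and a weight $F_q(n_1,n_2)$ whose derivatives of order $j$ are $O_j((Q^4/N)^j)$. By Poisson summation the sum over $n_1,n_2$ equals
\[\frac1{q^2}\sum_{\ell\in\zed^2}\cT(\ell)\iint F_q(x_1,x_2)\,e\Bigl(-\frac{\ell_1x_1+\ell_2x_2}{q}\Bigr)dx_1dx_2,\]
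where
\[\cT(\ell)=\sum_{\substack{x,y\bmod q\\hxy\equiv\Delta\ (q)}}e\Bigl(\frac{\ell_1x+\ell_2y}q\Bigr).\]
The terms with $|\ell|>Q^6N^\epsilon$ are negligible.

Suppose that $\ell\neq0$. Split $\cT(\ell)$ according to $d=(x,q)$, and put $d'=(h,q/d)$. There are no solutions unless $dd'\mid\Delta$. In that case the congruence reads $y\equiv b\,\overline{(x/d)}\pmod{q/dd'}$, where $b\equiv(\Delta/dd')\overline{(h/d')}$. The sum over $y$ vanishes unless $dd'\mid\ell_2$, and then this part of $\cT(\ell)$ equals $dd'S(\ell_1,b\ell_2/d;q/d)$. The greatest common divisor of the three arguments is at most $|\ell|\,|\Delta|$. Hence $\cT(\ell)\ll q^{1/2+\epsilon}|\ell|^{1/2}Q^3$. Summed over $\ell\neq0$ and over $n_4$, these terms give $O(N^{3/2+\epsilon}Q^{O(1)})$.

Detecting the congruence with additive characters, we find
\[\cT(0)=q\sum_{c\mid q}\frac{(h,c)}cS(0,\Delta;c).\]
The zero frequency therefore contributes
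\[\sum_{c\leq Q^2N}\frac{(h,c)}cS(0,\Delta;c)\sum_{n_4:\ c\mid kn_4}J(n_4).\]
The size and total variation of $J$ are $O(NQ^{O(1)})$, so the inner sum is $\frac{(k,c)}c\int J+O(NQ^{O(1)})$. As $|S(0,\Delta;c)|\leq(c,\Delta)\leq Q$, summing these errors and completing the series in $c$ costs $O(N^{1+\epsilon}Q^{O(1)})$.
\end{proof}

\subsection{Facts concerning the mollifier}

The coefficients $w(r)$ are real and are supported on fractions whose numerator and denominator are at most $z$. They satisfy $w(r)=w(1/r)$, and $\sum_r|w(r)|\ll z$ because $|\beta(n)|\leq1$.

Let $\cG$ be the group of positive rationals generated by the primes $p\leq z$. Let $X(p)$, $p\leq z$, be independent and uniform on the unit circle, and extend $X$ to a character of $\cG$. For $\Re s>-\frac12$ put
\[\cP(s)=\prod_{p\leq z}\Bigl(1-\frac{X(p)}{p^{1/2+s}}\Bigr)^{-1},\qquad\cM(s)=\sum_{n\leq z}\frac{\beta(n)X(n)}{n^{1/2+s}} .\]
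All of the cancellation that we need from the mollifier in mean value is contained in the next lemma. The Fourier expansion of the cutoff in its proof is a device from sieve theory; see \cite{GT}, Appendix D.

\begin{lem}\label{random}
If $|\Re s|,|\Re s'|\leq2/L$ and $|s-s'|\leq4/L$, then
\[\bE\,|\cP(s)\cM(s')^2|^4\ll1 .\]
\end{lem}

\begin{proof}
Write $e^xg(x)=\int g_1(\xi)e^{-i\xi x}d\xi$, with $g_1$ rapidly decreasing. Then
\[\cM(s')=\int g_1(\xi)\,\cP(s_\xi)^{-1/2}d\xi,\qquad s_\xi=s'+\frac{1+i\xi}{\log z}.\]
By Minkowski's inequality in $L^8$ it suffices to prove that
\[\bE\,|\cP(s)/\cP(s_\xi)|^4\ll(2+|\xi|)^{O(1)}.\]
The factor of $\cP(s)/\cP(s_\xi)$ at $p$ is
\[1+\frac{\epsilon_pX(p)}{1-X(p)p^{-1/2-s}},\qquad\epsilon_p=\frac{p^{-s}-p^{-s_\xi}}{\sqrt p}.\]
The second term has mean zero and is $O(|\epsilon_p|)$, so the fourth absolute moment of this factor is $1+O(|\epsilon_p|^2)$. The factors are independent, and Mertens' estimates give
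\[\sum_{p\leq z}|\epsilon_p|^2\ll\sum_{p\leq z}\frac1p\min\Bigl(1,(1+|\xi|)\frac{\log p}{\log z}\Bigr)^2\ll\log(2+|\xi|).\qedhere\]
\end{proof}

We draw three consequences. First, set
\[\cZ(s)=\cP(s)\sum_rw(r)X(r)r^{-s}=\cP(s)\cM(s)\overline{\cM(-\overline s)} .\]
Lemma \ref{random} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Z_bound}
\bE\,|\cZ(s)|^4\ll1\qquad(|\Re s|\leq2/L),
\end{equation}
with no restriction on $\Im s$.

Second, for a positive fraction $a/c$ in lowest terms put $\nu(a/c)=(ac)^{-1/2}$, and for $\alpha\in\cG$ define
\[\kappa(\alpha)=\sum_{r_1,r_2}w(r_1)w(r_2)\nu(\alpha r_1r_2).\]

\begin{lem}\label{kappa}
We have $\sum_{\alpha\in\cG}\kappa(\alpha)^2\alpha^{1/L}\ll L^{-2}$. In particular $\kappa(1)\ll L^{-1}$.
\end{lem}

\begin{proof}
For real $\sigma$ with $|\sigma|<\frac12$, summing two geometric series at each prime gives $\sum_{\alpha\in\cG}\nu(\alpha)X(\alpha)\alpha^{-\sigma}=\varrho\,\cP(\sigma)\overline{\cP(-\sigma)}$. Since $w(r)=w(1/r)$, it follows that
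\[\sum_{\alpha\in\cG}\kappa(\alpha)X(\alpha)\alpha^{-\sigma}=\varrho\,\cP(\sigma)\cM(\sigma)^2\,\overline{\cP(-\sigma)\cM(-\sigma)^2}.\]
Take $\sigma=-1/(2L)$ and apply Parseval's identity, the Cauchy--Schwarz inequality and Lemma \ref{random}.
\end{proof}

Third, we recover Selberg's mean square bound for our mollifier.

\begin{lem}\label{second}
We have $\int_0^{3T}|\zeta(\frac12+it)M(t)^2|^2dt\ll T$.
\end{lem}

\begin{proof}
Let $a=\beta*\beta$ be the Dirichlet convolution, and put
\[f(s)=\sum_{h,k}\frac{a_ha_k}{\sqrt{hk}}\,\nu(h/k)^{1+2s}.\]
By Lemma \ref{bch} the integral is $\ll T(1+L|f(0)|+|f'(0)|)$. Orthogonality gives
\[f(s)=\prod_{p\leq z}(1-p^{-1-2s})\cdot\bE\bigl[\cP(s)\overline{\cP(\overline s)}\,|\cM(0)|^4\bigr].\]
Thus $f(s)\ll1/L$ for $|s|\leq1/L$, by (\ref{mertens}) and Lemma \ref{random}. Cauchy's estimate then gives $f'(0)\ll1$.
\end{proof}

\section{Short intervals, Proof of Theorem \ref{fourth} for $H\leq Y$}\label{short}

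In this section and the next we bound
\[I=\int\Phi(t/T)|D(t)|^4dt .\]
Write $\tilde U(s)=\int U(y)e^{sy}dy$, and define $\tilde\Psi$ in the same way from
\[\Psi(y)=U_2(y)^2,\qquad U_2(y)=\int U(v)U(y-v)\,dv .\]
All of these functions are even. By (\ref{U_bounds}) we have $\Psi^{(j)}(y)\ll H^{j-2}(1+H|y|)^{-A}$. Integration by parts gives
\begin{equation}\label{transforms}
\tilde U(s)\ll\frac{z^{|\Re s|}}{H}\Bigl(1+\frac{|s|}H\Bigr)^{-A},\qquad
\tilde\Psi(s)\ll\frac{z^{2|\Re s|}}{H^3}\Bigl(1+\frac{|s|}H\Bigr)^{-A}.
\end{equation}

Assume now that $1/L\leq H\leq Y$. Given $r_1,\dots,r_4$ in the support of $w$, let $b$ be the product of their denominators, and put
\[h=br_1r_2,\qquad k=br_3r_4 .\]
Then $b,h,k$ are integers not exceeding $z^4$, and they belong to $\cG$. Expanding the fourth power,
\begin{align}\label{expansion}
I=\sum_{r_1,\dots,r_4}&\ \sum_{n_1,\dots,n_4}\ \prod_{j=1}^4\frac{w(r_j)}{n_j^{1/2}}\\
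\notag&\times\int\Phi\Bigl(\frac tT\Bigr)\Bigl(\frac{hn_1n_2}{kn_3n_4}\Bigr)^{-it}\prod_{j=1}^4U\Bigl(\log\frac{n_jr_j}{N_t}\Bigr)dt .
\end{align}
Here $Nz^{-2}\ll n_j\ll Nz^2$. We sort the terms by $\Delta=hn_1n_2-kn_3n_4$.

\subsection{The diagonal terms}

For a fixed $t$, Mellin inversion shows that the terms with $\Delta=0$ sum to $\Phi(t/T)$ times
\begin{equation}\label{diagonal}
\frac1{(2\pi i)^4}\int\!\cdots\!\int\cD(\mathbf s)\prod_{j=1}^4\tilde U(s_j)N_t^{s_j}\,ds_j,
\end{equation}
where
\[\cD(\mathbf s)=\sum_{n_1r_1n_2r_2=n_3r_3n_4r_4}\ \prod_{j=1}^4\frac{w(r_j)}{r_j^{s_j}n_j^{1/2+s_j}} .\]
We take $\Re s_1=\Re s_2=\Re s_3=1/L$ and $\Re s_4=2/L$. Ramanujan's identity
\[\sum_{n_1n_2=n_3n_4}\prod_{j=1}^4n_j^{-1/2-s_j}=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+s_i+s_j)}{\zeta(2+s_1+s_2+s_3+s_4)}\]
holds prime by prime, and it leads to two factorizations of $\cD$.

For fixed $r_j$, the sum over the $n_j$ is an Euler product which agrees with Ramanujan's at the primes $p\nmid hk$. Each of its other factors is holomorphic and bounded by $(1-p^{-3/8})^{-4}$ when all $\Re s_j\geq-\frac18$. Summing trivially over the $r_j$, we obtain
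\begin{equation}\label{crude}
\cD(\mathbf s)=\cA(\mathbf s)\prod_{i=1,2}\prod_{j=3,4}\zeta(1+s_i+s_j),
\end{equation}
where $\cA$ is holomorphic and $O(z^{O(1)})$ when all $|\Re s_j|\leq\frac18$. If instead we separate the primes up to $z$ from the rest, we find
\begin{equation}\label{fine}
\cD(\mathbf s)=\bE\bigl[\cZ(s_1)\cZ(s_2)\overline{\cZ(\overline{s_3})\cZ(\overline{s_4})}\bigr]\,
\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta_z(1+s_i+s_j)}{\zeta_z(2+s_1+s_2+s_3+s_4)} .
\end{equation}
This holds in the same region by analytic continuation.

Move $s_1$ and $s_2$ in (\ref{diagonal}) to the line with real part $-\frac18$. Each crosses simple poles at $-s_3$ and $-s_4$, which are distinct because their real parts differ. By (\ref{crude}) and (\ref{transforms}), every resulting term in which $s_1$ or $s_2$ remains on the new line is $O(N^{-1/8}Y^{O(1)})$.

There are four other terms, in which $s_1,s_2\in\{-s_3,-s_4\}$, and for these we use (\ref{fine}). The two residues give $\varrho^2$, and $\tilde U(s_1)\tilde U(s_2)\ll H^{-2}$. The expectation is $O(1)$ by H\"older's inequality and (\ref{Z_bound}). The power of $N_t$ and the reciprocal of $\zeta_z$ are also $O(1)$. The two remaining zeta factors have the form $\zeta_z(1\pm(s_3-s_4))$, to which Lemma \ref{sifted} applies. Since $H\leq Y$, each of the four terms is
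\[\ll\frac{\varrho^2}{H^2}\iint|\tilde U(s_3)\tilde U(s_4)|\Bigl(1+\frac{|s_3-s_4|}H\Bigr)^2|ds_3\,ds_4|\ll\frac1{(HL)^2}.\]
The diagonal therefore contributes to $I$ an amount
\begin{equation}\label{diagonal_bound}
\ll T(HL)^{-2}+T^{15/16}Y^{O(1)} .
\end{equation}

\subsection{The off-diagonal terms}

In (\ref{expansion}), each derivative of the weight in $t$ gives a factor $O(Y/T)$, while the frequency is $\gg|\Delta|/(Tz^8)$. We may assume $z^8\leq Y$, so the terms with $|\Delta|>Y^3$ are negligible.

For $0<|\Delta|\leq Y^3$ and fixed $t,r_1,\dots,r_4$, write the oscillating factor as $(1+\Delta/(kn_3n_4))^{-it}$. Its phase is $O(Y^{O(1)})$. The summand is thus $N^{-2}Y^{O(1)}$ times a function to which Lemma \ref{determinant} applies with $Q=Y^{O(1)}$. The error terms contribute $O(T^{3/4+\epsilon}Y^{O(1)})$ to $I$. In the main term we use $y=hx_1x_2-\Delta$ as a variable of integration, and obtain
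\[\frac{\fS(\Delta)}{\sqrt{hk}}\int U_2\Bigl(\log\frac{y+\Delta}{bN_t^2}\Bigr)U_2\Bigl(\log\frac{y}{bN_t^2}\Bigr)\Bigl(1+\frac\Delta y\Bigr)^{-it}\frac{dy}{\sqrt{y(y+\Delta)}} .\]
With an error $O(T^{-1}Y^{O(1)})$ we replace $(1+\Delta/y)^{-it}$ by $e^{-it\Delta/y}$, and elsewhere $y+\Delta$ by $y$. The substitution $v=bN_t^2/y$ then gives
\begin{equation}\label{off_term}
\frac{\fS(\Delta)}{\sqrt{hk}}\int_0^\infty\Psi(\log v)\,e\Bigl(-\frac{v\Delta}b\Bigr)\frac{dv}v ,
\end{equation}
which does not depend on $t$. Integration by parts shows that the sum of (\ref{off_term}) over $|\Delta|>Y^3$ is negligible, so we may sum over all $\Delta\neq0$.

We pair $\Delta$ with $-\Delta$. For $\xi>0$, Mellin inversion gives
\[2\int_0^\infty\Psi(\log v)\cos(2\pi v\xi)\frac{dv}v=\frac1{2\pi i}\int_{(2)}\tilde\Psi(s)\,\frac{2\Gamma(s)\cos(\pi s/2)}{(2\pi\xi)^s}\,ds .\]
We also have
\[\sum_{\Delta\geq1}\frac{S(0,\Delta;c)}{\Delta^s}=\zeta(s)\,c^{1-s}\prod_{p\mid c}(1-p^{s-1}).\]
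By the functional equation of $\zeta$, the sum of (\ref{off_term}) over $\Delta\neq0$ is therefore $\frac1{2\pi i}\int_{(2)}\tilde\Psi(s)B(s)\,ds$, where
\[B(s)=\frac{b^s\zeta(1-s)}{\sqrt{hk}}\sum_{c\geq1}\frac{(h,c)(k,c)}{c^{1+s}}\prod_{p\mid c}(1-p^{s-1}).\]
The series converges absolutely for $\Re s>0$, and we move the contour to $\Re s=1/L$.

The primes $p>z$ contribute the factor $\zeta_z(1+s)/\zeta_z(2)$ to the series. For an integer $c\in\cG$ we have
\[\zeta(1-s)\prod_{p\mid c}(1-p^{s-1})=\zeta_z(1-s)\sum_{\substack{a\in\cG\cap\zed\\(a,c)=1}}a^{s-1},\]
and for coprime $a$ and $c$,
\[\frac{(h,c)(k,c)}{ac\sqrt{hk}}=\nu\Bigl(\frac{ha}c\Bigr)\nu\Bigl(\frac{ka}c\Bigr).\]
Putting $\alpha=ba/c$, we conclude that
\[B(s)=\frac{\zeta_z(1+s)\zeta_z(1-s)}{\zeta_z(2)}\sum_{\alpha\in\cG}\nu(\alpha r_1r_2)\nu(\alpha r_3r_4)\alpha^s .\]
The sum over $r_1,\dots,r_4$ now produces a square. The off-diagonal main terms contribute
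\[\frac{T\int\Phi}{\zeta_z(2)}\cdot\frac1{2\pi i}\int_{(1/L)}\tilde\Psi(s)\zeta_z(1+s)\zeta_z(1-s)\sum_{\alpha\in\cG}\kappa(\alpha)^2\alpha^s\,ds\]
to $I$. By (\ref{transforms}) and Lemmas \ref{sifted} and \ref{kappa}, this is $O(T(HL)^{-2})$.

Together with (\ref{diagonal_bound}) we have $I\ll T(HL)^{-2}+T^{15/16}Y^{O(1)}$. For small $\delta$ the second term is $O(T(YL)^{-2})$, which proves Theorem \ref{fourth} for $H\leq Y$.

\section{Long intervals, Proof of Theorem \ref{fourth} for $H>Y$}\label{long}

Now let $Y<H\leq T^{1/5}$, so that $U$ is supported in $|y|\leq z/H$. We will prove that
\begin{equation}\label{long_goal}
I\ll T(HL)^{-2}+z^{O(1)}\bigl(N+TH^{-3}\bigr).
\end{equation}
Since $z=Y^\delta$ and $TH^{-2}\geq T^{3/5}$, this suffices when $\delta$ is small.

In terms of the rational variable $x=nr$,
\[D(t)=\sum_{x>0}\frac{\varphi(x)}{x^{1/2+it}}\,U\Bigl(\log\frac x{N_t}\Bigr),\qquad\varphi(x)=\sum_{r:\ x\in r\zed}w(r)r^{1/2}.\]
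Given $r_1,\dots,r_4$, let $\Lambda=r_1\zed\times\dots\times r_4\zed$, and let $m\leq z^8$ be the product of all the numerators and denominators. Then $m\zed^4\subset\Lambda\subset m^{-1}\zed^4$. We may assume that $m^2z^3<H$. In this section $\Delta$ denotes $x_1x_2-x_3x_4$. Expanding $I$ and substituting $t=2\pi\alpha x_3x_4$, we get
\begin{align}\label{long_expansion}
I=\sum_{r_1,\dots,r_4}&\prod_{j=1}^4w(r_j)r_j^{1/2}\\
\notag&\times\sum_{x\in\Lambda}\int F(x,\alpha)\,e\Bigl(-\alpha x_3x_4\log\Bigl(1+\frac\Delta{x_3x_4}\Bigr)\Bigr)d\alpha .
\end{align}
Here $F=0$ unless $\alpha$ and the $x_j$ are positive, in which case
\[F(x,\alpha)=2\pi\sqrt{\frac{x_3x_4}{x_1x_2}}\,\Phi\Bigl(\frac{2\pi\alpha x_3x_4}T\Bigr)\prod_{j=1}^4U\Bigl(\log\frac{x_j}{\sqrt{\alpha x_3x_4}}\Bigr).\]

The four variables $x_j$ are close together, so we make the unimodular substitution
\[u_1=x_1-x_3,\quad u_2=x_2-x_3,\quad u_3=x_3,\quad u_4=x_1+x_2-x_3-x_4 ,\]
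under which
\[\Delta=u_1u_2+u_3u_4 .\]
We keep the names $F$ and $\Lambda$ in the new coordinates. Regard $F$ as a smooth function of the five quantities
\begin{equation}\label{five}
\frac{u_3}N;\qquad\frac{u_1}{u_3},\quad\frac{u_2}{u_3},\quad\frac{u_4}{u_3},\quad\alpha-1 .
\end{equation}
It is bounded, and on its support the first of these is $\asymp1$ and the others are $O(z/H)$. A derivative in the first costs $O(1)$, and a derivative in any of the others costs $O(H)$. In particular each integral in (\ref{long_expansion}) is $O(z/H)$, and the terms with $|\Delta|>zH$ are negligible.

\subsection{The terms with $u_4=0$}

Here $\Delta=u_1u_2$. There are $O(z^{O(1)}HN)$ terms with $0<|u_1u_2|\leq zH$, and they contribute $O(z^{O(1)}N)$.

If $u_1u_2=0$, then $(x_3,x_4)$ is a permutation of $(x_1,x_2)$. After summation over the $r_j$, these terms give a non-negative quantity which is at most
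\[2\int\Phi\Bigl(\frac tT\Bigr)\Bigl(\sum_{x>0}\frac{\varphi(x)^2}x\,U\Bigl(\log\frac x{N_t}\Bigr)^2\Bigr)^2dt .\]
The group $r\zed\cap r'\zed$ is generated by $\sqrt{rr'}/\nu(r/r')$. Comparing the sum over this group with an integral, we see that the inner sum is
\[\sum_{r,r'}w(r)w(r')\nu(r/r')\int U(y)^2dy+O\Bigl(\frac{z^{O(1)}}N\Bigr).\]
The sum over $r,r'$ equals $\kappa(1)$, and $\int U^2\ll1/H$. By Lemma \ref{kappa}, these terms contribute $O(T(HL)^{-2})$.

\subsection{The terms with $u_4\neq0$}

Define
\[G(u_1,u_2,u_4,\alpha)=F\Bigl(u_1,u_2,-\frac{u_1u_2}{u_4},u_4,\alpha\Bigr).\]
On the support of $G$ we have $|u_1u_2|\asymp N|u_4|$ and $u_1,u_2\ll zN/H$. It follows that
\begin{equation}\label{G_support}
|u_1|,|u_2|\gg\frac{H|u_4|}z,\qquad u_4\ll\frac{z^2N}{H^2}.
\end{equation}
The first four quantities in (\ref{five}) have become monomials in $u_1,u_2,u_4$. Hence each application of $u_j\,\partial/\partial u_j$ to $G$ costs $O(z)$, and
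\begin{equation}\label{G_derivatives}
\frac{\partial^{\,i+j}G}{\partial u_1^i\,\partial u_2^j}\ll_{i,j}\Bigl(\frac{z^2}{H|u_4|}\Bigr)^{i+j}.
\end{equation}

We replace the integral in (\ref{long_expansion}) by $\int G\,e(-\alpha\Delta)\,d\alpha$. For $|\Delta|>zH$ both are negligible in total. For $|\Delta|\leq zH$, the change in $u_3$ is $|\Delta/u_4|\leq mzH$ and the change in the phase is $O(\Delta^2/N^2)$, so each term changes by $O(z^{O(1)}/N)$. There are $O(z^{O(1)}N^2/H)$ such terms: this bounds the number of choices of $u_1,u_2,\Delta$, and then $u_3u_4=\Delta-u_1u_2\neq0$ leaves $O(z)$ choices of $u_3,u_4$ by the divisor bound. The total error is $O(z^{O(1)}N)$.

The weight no longer depends on $u_3$. Poisson summation in $u_3$, in each class modulo $m\zed$, turns the sum over the points of $\Lambda$ with $u_4\neq0$ into
\begin{equation}\label{after_poisson}
\sum_{\substack{u\in\Lambda,\ u_4\neq0\\0\leq u_3<m}}\frac1{m|u_4|}\sum_{\alpha\in(mu_4)^{-1}\zed}G(u_1,u_2,u_4,\alpha)\,e\bigl(-\alpha(u_1u_2+u_3u_4)\bigr).
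\end{equation}
Note that $mu_4$ is an integer. The main term comes from $\alpha=1$.

Suppose first that $\alpha\neq1$, and let $c$ be its denominator, so that $c\mid mu_4$. Sum over $u_1$ in a class modulo $m\zed$. By Poisson summation and (\ref{G_derivatives}), the result is negligible unless $\alpha mu_2$ is within $mz^3/(H|u_4|)$ of an integer. This distance is less than $1/(m|u_4|)\leq1/c$, and $mu_2$ is an integer. So we may assume that $c\mid mu_2$.

Given $u_2$ and $u_4$, there are $O(mN|u_4/u_2|)$ values of $u_1$ and at most $m^2$ values of $u_3$. Since $u_2\neq0$, we have $\sum1/|u_2|\ll mL/c$. Thus a given pair $(u_4,\alpha)$ contributes $O(z^{O(1)}N/c)$ to (\ref{after_poisson}). There are $O(cz/H)$ fractions $\alpha\neq1$ with denominator $c$ and $\alpha-1\ll z/H$. Summing over $c\mid mu_4$ by the divisor bound, and over $u_4$ by (\ref{G_support}), we find that all $\alpha\neq1$ together contribute
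\[\ll z^{O(1)}\cdot\frac NH\cdot\frac N{H^2}=z^{O(1)}\frac T{H^3}.\]

\subsection{The off-diagonal main term}

When $\alpha=1$, the exponential in (\ref{after_poisson}) depends only on the class of $u$ in $\Lambda/m\zed^4$. Fix such a class. We have $H|u_4|/z^2\geq mz$, so by (\ref{G_derivatives}) and Poisson summation the sum of $G/|u_4|$ over $u_1,u_2$ is $m^{-2}J_1(u_4)$ with negligible error, where
\[J_1(v)=\frac1{|v|}\iint G(u_1,u_2,v,1)\,du_1du_2 .\]
This function is supported on $|v|\leq N$. The region of integration has area $O(N|v|\log(2+N/|v|))$, and therefore
\[|J_1(v)|+|vJ_1'(v)|\ll zN\log(2+N/|v|).\]
Since $|u_4|\geq1/m$, the sum of $J_1(u_4)$ over the non-zero members of a class modulo $m\zed$ is $m^{-1}\cI+O(z^{O(1)}N)$, where
\[\cI=\int J_1(v)\,dv=\iiint F\Bigl(u_1,u_2,u_3,-\frac{u_1u_2}{u_3},1\Bigr)du_1\,du_2\,\frac{du_3}{u_3}.\]
The number $\cI$ does not depend on the $r_j$. By (\ref{U_bounds}),
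\[F\ll(1+H|u_1|/N)^{-2}(1+H|u_2|/N)^{-2},\]
and so $\cI\ll N^2/H^2$.

It remains to sum over the classes. For a positive rational $r$, the mean value of $e(\pm rn_1n_2)$ over $(n_1,n_2)\in\zed^2$ is the reciprocal of the denominator of $r$, which is $\nu(r)r^{1/2}$. Hence
\[\frac1{m^4}\sum_{x\in\Lambda/m\zed^4}e(x_3x_4-x_1x_2)=\frac{\nu(r_1r_2)\nu(r_3r_4)}{\sqrt{r_1r_2r_3r_4}} .\]
On summing over the $r_j$ in (\ref{long_expansion}), we see that the terms with $\alpha=1$ contribute
\[\kappa(1)^2\,\cI+O(z^{O(1)}N)\ll T(HL)^{-2}+z^{O(1)}N .\]
This proves (\ref{long_goal}), and with it Theorem \ref{fourth}.

\section{Removing the high frequencies}\label{removing}

The kernel $K_H$ of Lemma \ref{detector} has compact support, whereas Theorem \ref{fourth} requires compact support on the Fourier side. The frequencies that must be discarded are already so strongly damped by $K_H$ that a second moment is enough for them. The same is true of the second term in Lemma \ref{detector}. We write $\hat f(y)=\int f(u)e^{-iuy}du$, and $*$ now denotes convolution on $\bR$.

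\subsection{Proof of Proposition \ref{measure}}

The proposition is trivial for $H<1/L$, and $\cE(H,T)$ is empty for $H>T^{1/5}$ by Lemma \ref{karatsuba}. So let $1/L\leq H\leq T^{1/5}$, and put
\begin{align*}
f_1(t)&=\Phi(t/T)Z(t)|M(t)|^2,\\
f_2(t)&=\Phi(t/T)\bigl(\zeta(\tfrac12+it)M(t)^2-1\bigr).
\end{align*}
Lemma \ref{second} gives $\|f_1\|_2^2+\|f_2\|_2^2\ll T$, and Lemma \ref{detector} gives
\begin{equation}\label{detected}
|f_1*K_H(t)|+|f_2*K_H(t)|\geq1\qquad(t\in\cE(H,T)).
\end{equation}
We will use the approximation (\cite{titchmarsh}, Theorem 4.11)
\begin{equation}\label{zeta_sum}
\zeta(\tfrac12+it)=\sum_{n\leq T}n^{-1/2-it}+O(T^{-1/2})\qquad(T/2\leq t\leq3T).
\end{equation}

Consider $f_2$ first. Since $\beta(n)=d_{-1/2}(n)$ for $n\leq\sqrt z$, formula (\ref{zeta_sum}) shows that $\|f_2-f_3\|_2\ll z$, where
\[f_3(t)=\Phi(t/T)\sum_{\sqrt z<n\leq Tz^2}\frac{c_n}{n^{1/2+it}},\qquad|c_n|\leq d_3(n).\]
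For $|y|\leq\frac14\log z$ the transform $\hat f_3(y)$ is negligible. For all other $y$ we have $\hat K(Hy)\ll(HL)^{-1}$. Plancherel's theorem gives
\begin{equation}\label{first_piece}
\|f_2*K_H\|_2^2\ll T(HL)^{-2}.
\end{equation}

Next let $U(y)=\hat K(Hy)g(y/\omega)$, with $\omega=\min(\log z,z/H)$. Since $H\omega\gg1$, this function satisfies the hypotheses of Theorem \ref{fourth}. Define the even function $K^\flat$ by $\widehat{K^\flat}=U$. The transform of $K_H-K^\flat$ vanishes for $|y|\leq\omega/2$, so it is everywhere $O_A((H\omega)^{-A})$. For either value of $\omega$ this is $O((HL)^{-1})$ when $A$ is large enough. Therefore
\begin{equation}\label{second_piece}
\|f_1*(K_H-K^\flat)\|_2^2\ll T(HL)^{-2}.
\end{equation}

Finally, (\ref{U_bounds}) gives $K^\flat(u)\ll_AH^{-1}(1+|u|/H)^{-A}$. For $t\in[T,2T]$, the range $|u|>T/4$ is thus negligible in
\[f_1*K^\flat(t)=\int f_1(t+u)K^\flat(u)\,du .\]
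For $|u|\leq T/4$ we insert (\ref{zeta_sum}), together with
\[\theta(t+u)=\theta(t)+u\log N_t+O\bigl((1+u^2)/T\bigr),\]
which follows from Stirling's formula. Estimated trivially, the errors are $O(zT^{-1/2}(1+H^2))=o(1)$. Extending the integral back to $\bR$ and integrating term by term, we obtain
\[f_1*K^\flat(t)=e^{i\theta(t)}D(t)+o(1).\]

By (\ref{detected}), at each point of $\cE(H,T)$ one of the three quantities
\[|f_2*K_H(t)|,\qquad|f_1*(K_H-K^\flat)(t)|,\qquad|D(t)|\]
is at least $\frac14$. By (\ref{first_piece}), (\ref{second_piece}) and Theorem \ref{fourth}, each of these events occurs on a subset of $[T,2T]$ of measure $O(T(HL)^{-2})$. This proves Proposition \ref{measure}, and hence Theorem \ref{main} and Corollary \ref{moment_cor}. \qed

\end{document}
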